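\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inf}{\mathrm{Inf}^{\sigma}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kcsp}{\textsc{Max $k$-CSP$_R$}}
\newcommand{\q}[2]{{#1}^{(#2)}}

\title{A Martingale Proof of the Near-Optimal UGC-hardness of \kcsp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that \kcsp\ is hard to approximate under
the Unique Games Conjecture (UGC). An instance of this problem is a list of
constraints, each on $k$ variables over an alphabet of size $R$, and we wish to
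satisfy as many of them as we can.

Manurangsi, Nakkiran and Trevisan proved UGC-hardness of approximation within
$2^{O(k\log k)}(\log R)^{k/2}/R^{k-1}$. Khot and Saket, and then Ghoshal and Lee,
obtained better factors, the best being $O(k^2\log R/R^{k-1})$. These proofs all
rely on an invariance principle. We obtain the factor $O(k^2\log R/R^{k-1})$ with
no invariance principle, Gaussian analysis, mollification or degree truncation.
Adapting a method of De, Mossel and Neeman, we reveal the queries one coordinate
at a time. By Cauchy--Schwarz, a product of powers of their conditional
expectations is a supermartingale up to third-order terms. These terms are
controlled by a weak form of hypercontractivity, whose short proof we include.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt plus 2pt minus 1pt}

\section{Introduction}

In \kcsp, we assign values from an alphabet of size $R$ to a set of variables so
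as to satisfy the largest possible fraction of a given list of $k$-ary
constraints. A random assignment achieves approximation ratio $1/R^k$, and a long
line of work asks how much better an efficient algorithm can do.

The best known algorithms achieve ratios $\Omega(k/R^{k-1})$~\cite{MM14,GM15} and
$\Omega(\log R/R^{k-1})$~\cite{KKT15,MNT16}. On the hardness side,
Chan~\cite{Chan16} matched the first of these when $k\ge R$, and showed
NP-hardness within $O(k/R^{k-2})$ for all $k\ge3$. For $k=2$, the work of Khot,
Kindler, Mossel and O'Donnell~\cite{KKMO07} gives the tight factor $O(\log R/R)$
under Khot's Unique Games Conjecture (UGC)~\cite{Khot02}. For constant $k\ge 3$,
these results leave a gap of nearly $R$.

Manurangsi, Nakkiran and Trevisan~\cite{MNT16} reduced this gap to a power of
$\log R$. Their main theorem states that, under the UGC, \kcsp\ is NP-hard to
approximate within $2^{O(k\log k)}(\log R)^{k/2}/R^{k-1}$ for every $k\ge2$ and
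all sufficiently large $R$. The factor $O(k^3\log R/R^{k-1})$ is implicit in
independent work of Khot and Saket~\cite{KS15}, and Ghoshal and Lee~\cite{GL22}
improved it to $O(k^2\log R/R^{k-1})$ for $R\ge2^k$. Each of these proofs uses an
invariance principle~\cite{MOO10,IM12} to move the soundness analysis to another
space, the boolean cube in~\cite{MNT16} and Gaussian space in~\cite{KS15,GL22},
and then applies a further inequality there. We give a direct proof of the
following theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that the Unique Games Conjecture holds. Then, for all $k,R\ge2$, it is
NP-hard to approximate \kcsp\ within a factor of
$128\lceil k^2\ln R\rceil/R^{k-1}$, provided this factor is less than one.
\end{theorem}

\begin{figure}[h]
\centering
\small
\begin{tabular}{c|l|c}
UGC-Hardness & Analytic tools & Reference\\
\hline
$2^{O(k\log k)}(\log R)^{k/2}/R^{k-1}$ & invariance principle, boolean hypercontractivity & \cite{MNT16}\\
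$O(k^3\log R/R^{k-1})$ & invariance principle, Gaussian stability bounds & \cite{KS15}\\
$O(k^2\log R/R^{k-1})$ & invariance principle, Gaussian stability bounds & \cite{GL22}\\
\hline
$O(k^2\log R/R^{k-1})$ & Taylor's theorem, weak hypercontractivity & this work
\end{tabular}
\caption{Proofs of near-optimal hardness for \kcsp. The two tools in the last row
are also used inside the proof of the invariance principle~\cite{MOO10}.}
\end{figure}

Since $k^2\ln R\le 2^{O(k\log k)}(\log R)^{k/2}$ for $k\ge2$ and $R\ge3$,
Theorem~\ref{thm:main} implies the main theorem of~\cite{MNT16}. The factor is
that of~\cite{GL22}; our contribution is the proof.

As in~\cite{MNT16}, the reduction does not need the completeness of the unique
game to be close to one. The journal version~\cite{MNT22} exploits this to replace
the UGC by the 2-to-2 Games Theorem, and notes that the factor
$2^{O(k)}\log(kR)/R^{k-1}$ follows from~\cite{KS15}. Our reduction recovers this
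too.

\begin{theorem}\label{thm:uncond}
For every $k\ge2$ and all sufficiently large $R$, it is NP-hard to approximate
\kcsp\ within a factor of $2^{O(k)}\log R/R^{k-1}$.
\end{theorem}

A proof of the UGC itself has recently been announced~\cite{OAI26}. We do not use
it.

\subsection{Summary of Techniques}

The reduction is the standard Long Code reduction of~\cite{KKMO07}, with the kind
of query distribution used in~\cite{KS15,GL22}. We choose
$\q x1,\dots,\q xk\in[R]^n$ one coordinate at a time. With probability
$\rho\approx1/(k^2\ln R)$ all $k$ strings get the same random symbol, and
otherwise they get independent ones. We add a little noise, query the $k$ strings,
and accept if the answers agree. Dictators pass with probability $\Omega(\rho)$.
For soundness, we must show that
\[
\E\big[g_1(\q x1)\cdots g_k(\q xk)\big]=O(1/R^k)
\]
whenever $g_1,\dots,g_k:[R]^n\to[0,1]$ are noisy low-influence functions of mean
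$1/R$.

Reveal the coordinates in order, and let $u_i$ be the conditional expectation of
$g_i(\q xi)$. Each $u_i$ is a martingale starting at $1/R$. The product
$\prod_iu_i$ may drift upward, because the increments are correlated. So we follow
$\prod_iu_i^\theta$ instead, where $\theta=1/(1+(k-1)\rho)$. For this exponent,
the concavity of $u^\theta$ cancels the correlation to second order. The potential
is always at least $\prod_iu_i$, and it starts at $R^{-k\theta}=O(1/R^k)$, which
is the bound we want. What remains is the Taylor error, a sum of third moments of
increments. This is small when the influences are small, since noise lets us bound
some $p$-norm with $p>2$ by the $2$-norm. Any $p>2$ will do, however close to $2$.

The plan of expanding a potential one coordinate at a time, and bounding the third
moments by hypercontractivity, is due to De, Mossel and Neeman~\cite{DMN16}. They
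used it to prove Majority is Stablest, for two functions and with a Gaussian
quadrant probability as the potential. In Gaussian space, concavity conditions of
this kind for several functions were studied by Neeman~\cite{Nee14} and
Ledoux~\cite{Led14}, and products of powers are the familiar choice that yields
hypercontractive and H\"older-type inequalities~\cite{Led14,CDP15}. Our
observation is that this elementary potential, applied directly to the $k$ queries
over $[R]^n$, already gives the best known hardness factor.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and states the facts about noise that we
need. Section~\ref{sec:inapprox} proves Theorems~\ref{thm:main}
and~\ref{thm:uncond}, and Section~\ref{sec:concl} mentions an open question.
Appendix~\ref{app:hyper} proves the hypercontractive inequality, so that
Theorem~\ref{thm:main} rests on no outside result.

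\section{Preliminaries}\label{sec:prelim}

We identify the alphabet $[R]$ with the integers modulo $R$, and write
$[n]=\{1,\dots,n\}$ for sets of coordinates and labels. Means and norms of
functions on $[R]^n$ refer to the uniform distribution.

\subsection{\kcsp}

\begin{definition}[\kcsp]
An instance has a set of variables ranging over $[R]$ and a list of constraints
with positive weights summing to one. Each constraint is a predicate on $k$
distinct variables. The \emph{value} of the instance is the largest total weight
of constraints satisfied by a single assignment.
\end{definition}

As in~\cite{MNT16}, we work with weighted instances; see~\cite{CST01} for the
removal of weights.

\subsection{Unique Games}

\begin{definition}[Unique Game]
A unique game with $n$ labels is a bipartite graph $(V,W,E)$ with a permutation
$\pi_{v,w}$ of $[n]$ on each edge $(v,w)$. We put $\pi_{w,v}=\pi_{v,w}^{-1}$. A
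labeling $\varphi:V\cup W\to[n]$ satisfies $(v,w)$ if
$\pi_{v,w}(\varphi(v))=\varphi(w)$. The \emph{value} of the game is the largest
fraction of edges satisfied by a labeling.
\end{definition}

A random vertex $v\in V$ is always drawn with probability proportional to its
degree, and $w\sim v$ denotes a uniformly random neighbor of $v$. Thus $(v,w)$ is
a uniformly random edge.

\begin{conjecture}[Unique Games Conjecture~\cite{Khot02}]
For all $\eta,\gamma>0$ there is an $n$ for which it is NP-hard to tell whether a
unique game with $n$ labels has value at least $1-\eta$ or at most $\gamma$.
\end{conjecture}

Only Theorem~\ref{thm:uncond} uses the following consequence of the 2-to-2 Games
Theorem.

\begin{theorem}[\cite{KMS18}; see also~\cite{BK22}]\label{thm:2to2}
For every $\gamma>0$ there is an $n$ for which it is NP-hard to tell whether a
unique game with $n$ labels has value at least $1/2-\gamma$ or at most $\gamma$.
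\end{theorem}

\subsection{Noise Operators and Influences}

For $f:[R]^n\to\R$, let $A_tf$ be the average of $f$ over coordinate $t$, and let
$L_tf=f-A_tf$. The operators $A_t$ and $L_t$ are commuting orthogonal projections.
For $0\le\sigma<1$, a \emph{$\sigma$-correlated copy} $y$ of $x\in[R]^n$ keeps
each coordinate of $x$ with probability $\sigma$ and otherwise resamples it
uniformly, independently across coordinates. The noise operator is
$T_\sigma f(x)=\E_y[f(y)]$. Equivalently, $T_\sigma=\prod_t(A_t+\sigma L_t)$, so
$T_\sigma$ commutes with every $L_t$ and $T_\sigma T_\sigma=T_{\sigma^2}$.

The \emph{noisy influence} of coordinate $t$ on $f$ is
\[
\Inf_t[f]=\|L_tT_\sigma f\|_2^2 .
\]
It is a convex function of $f$. Moreover, for $f:[R]^n\to[0,1]$,
\begin{equation}\label{eq:total}
\sum_{t=1}^n\Inf_t[f]\le\frac1{1-\sigma^2}.
\end{equation}
To see this, write $f$ as the orthogonal sum of the functions
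$f_S=\prod_{t\in S}L_t\prod_{t\notin S}A_tf$ over $S\subseteq[n]$. The left-hand
side equals $\sum_S|S|\sigma^{2|S|}\|f_S\|_2^2$. Now use
$m\sigma^{2m}\le\sum_{j=1}^m\sigma^{2j}\le1/(1-\sigma^2)$ and
$\sum_S\|f_S\|_2^2=\|f\|_2^2\le1$.

\subsection{Hypercontractivity Theorem}

We need only a qualitative form of a standard inequality
(see~\cite[Chapter 10]{OD14}). It is proved in Appendix~\ref{app:hyper}.

\begin{lemma}[Weak Hypercontractivity]\label{lem:hyper}
For every $R\ge2$ and $0\le\sigma<1$ there is a $p\in(2,3]$ such that
$\|T_\sigma f\|_p\le\|f\|_2$ for all $n$ and all $f:[R]^n\to\R$.
\end{lemma}

\section{Inapproximability of \kcsp}\label{sec:inapprox}

Both of our theorems come from one reduction.

\begin{theorem}\label{thm:red}
Let $k,R\ge2$ and $\rho=1/\lceil k^2\ln R\rceil$. There is a $\gamma>0$ such that,
for every fixed $n$, unique games with $n$ labels reduce in polynomial time to
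\kcsp\ with the following guarantees.
\begin{itemize}
\item {\bf (Completeness)} For every $\zeta\in[0,1]$, a game of value at least
$\zeta$ yields an instance of value at least $\zeta^k\rho/4$.
\item {\bf (Soundness)} A game of value at most $\gamma$ yields an instance of
value less than $8/R^{k-1}$.
\end{itemize}
\end{theorem}

The resulting hardness factor is $32\zeta^{-k}\lceil k^2\ln R\rceil/R^{k-1}$. Under
the UGC we may take $\zeta=1-1/k$. Since $(1-1/k)^k\ge1/4$, this gives
Theorem~\ref{thm:main}. By Theorem~\ref{thm:2to2} we may take $\zeta=1/3$
unconditionally, which gives Theorem~\ref{thm:uncond}.

\subsection{Parameters}

Fix $k,R\ge2$. The following quantities depend on $k$ and $R$ but not on $n$.
\begin{itemize}
\item Correlation: $\rho=1/\lceil k^2\ln R\rceil$.
\item Noise: $\sigma=\sqrt{1-1/k}$, so that the bound in~\eqref{eq:total} is $k$.
\item Exponents: $\theta=1/(1+(k-1)\rho)$ and $\beta=p/2-1\in(0,1/2]$, where $p$
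is given by Lemma~\ref{lem:hyper}.
\end{itemize}
Let $\D$ be the following distribution on tuples $(\q x1,\dots,\q xk)$ of strings
in $[R]^n$. Independently for each $t\in[n]$, with probability $\rho$ the symbols
$\q x1_t,\dots,\q xk_t$ all equal one uniformly random symbol, and we call $t$
\emph{shared}. Otherwise they are independent and uniform. Each $\q xi$ on its own
is uniform on $[R]^n$.

\subsection{A Product Inequality for Noisy Low-Influence Functions}

\begin{lemma}[Main Lemma]\label{lem:main}
There is a constant $C=C(k,R)$ such that, for all $n$ and all
$f_1,\dots,f_k:[R]^n\to[0,1]$ of mean $1/R$,
\[
\E_{\D}\Big[\prod_{i=1}^kT_{\sigma^2}f_i(\q xi)\Big]
\le\frac{e^2}{R^k}+C\sum_{i=1}^k\Big(\max_t\Inf_t[f_i]\Big)^\beta .
\]
\end{lemma}

\begin{proof}
Let $g_i=T_{\sigma^2}f_i$, which also has range in $[0,1]$ and mean $1/R$. Put
$\epsilon=1/(kR)$ and define the potential
\[
B(u)=\prod_{i=1}^k(u_i+\epsilon)^\theta,\qquad u\in[0,1]^k .
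\]
Since $\theta\le1$, we have $B(u)\ge\prod_iu_i$. The shift by $\epsilon$ makes $B$
smooth on the whole cube. So, by Taylor's theorem, there is a $C_0=C_0(k,R)$ such
that, whenever $u$ and $u+\Delta$ lie in $[0,1]^k$,
\begin{equation}\label{eq:taylor}
B(u+\Delta)\le B(u)\bigg(1+\theta\sum_ia_i
+\frac\theta2\Big[\theta\Big(\sum_ia_i\Big)^2-\sum_ia_i^2\Big]\bigg)
+C_0\sum_i|\Delta_i|^3,
\end{equation}
where $a_i=\Delta_i/(u_i+\epsilon)$.

For $0\le t\le n$, define the random point $U^t\in[0,1]^k$ by
$U^t_i=(A_{t+1}\cdots A_ng_i)(\q xi)$. Thus $U^0=(1/R,\dots,1/R)$ and
$U^n_i=g_i(\q xi)$.

\emph{One step.} Condition on the first $t-1$ coordinates of all $k$ strings. This
fixes $u=U^{t-1}$. The increment $\Delta=U^t-U^{t-1}$ is given by
\begin{equation}\label{eq:incr}
\Delta_i=(A_{t+1}\cdots A_nL_tg_i)(\q xi),
\end{equation}
so $a_i$ is a mean-zero function of the single symbol $\q xi_t$. That symbol is
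uniform whether or not $t$ is shared. If $t$ is not shared, the $a_i$ are
independent, and the second moment of their sum is $\sum_i\E[a_i^2]$. If $t$ is
shared, it is at most $k\sum_i\E[a_i^2]$ by Cauchy--Schwarz. Hence
\[
\E\Big[\Big(\sum_ia_i\Big)^2\Big]\le(1-\rho+k\rho)\sum_i\E[a_i^2]
=\frac1\theta\sum_i\E[a_i^2].
\]
In~\eqref{eq:taylor}, the linear term therefore has mean zero and the quadratic
term has mean at most zero. Now remove the conditioning. Averaging does not
increase the $3$-norm, so~\eqref{eq:incr} gives
$\E[|\Delta_i|^3]\le\|L_tg_i\|_3^3$, and we obtain
\[
\E[B(U^t)]\le\E[B(U^{t-1})]+C_0\sum_i\|L_tg_i\|_3^3 .
\]
Summing over $t$,
\begin{equation}\label{eq:sum}
\E\Big[\prod_ig_i(\q xi)\Big]\le\E[B(U^n)]\le B(U^0)+C_0\sum_i\sum_t\|L_tg_i\|_3^3 .
\end{equation}

\emph{The starting value.} Since $k(1-\theta)\le k^2\rho\le1/\ln R$,
\[
B(U^0)=(1+1/k)^{k\theta}\cdot R^{k(1-\theta)}\cdot R^{-k}\le e\cdot e\cdot R^{-k}.
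\]

\emph{The error.} We have $|L_tg_i|\le1$ and $L_tg_i=T_\sigma(L_tT_\sigma f_i)$.
Using $p\le3$ and then Lemma~\ref{lem:hyper},
\[
\|L_tg_i\|_3^3\le\|L_tg_i\|_p^p\le\|L_tT_\sigma f_i\|_2^p=\Inf_t[f_i]^{1+\beta}.
\]
By~\eqref{eq:total}, the sum of these terms over $t$ is at most
$k(\max_t\Inf_t[f_i])^\beta$. Substituting into~\eqref{eq:sum} proves the lemma
with $C=kC_0$.
\end{proof}

\subsection{Reducing Unique Games to \kcsp}

We now prove Theorem~\ref{thm:red}. We describe the instance as a $k$-query
verifier. The proof symbols are the variables, and each outcome of the verifier's
random choices is a constraint, weighted by its probability.

\subsubsection{The PCP}

There is a variable $X_{i,w,x}$ for each $i\in[k]$, $w\in W$ and $x\in[R]^n$ with
$x_1=0$. An assignment defines \emph{folded} tables $h_{i,w}:[R]^n\to[R]$ by
\[
h_{i,w}(x)=X_{i,w,\,x-(x_1,\dots,x_1)}+x_1 .
\]
Adding $b$ to every coordinate of $x$ adds $b$ to $h_{i,w}(x)$, so each table takes
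each value with probability exactly $1/R$. We keep $k$ tables per vertex only so
that every constraint involves $k$ distinct variables.

For a permutation $\pi$ of $[n]$, let $(x\circ\pi)_j=x_{\pi(j)}$. The verifier
does the following.
\begin{enumerate}
\item Draw a random $v\in V$ and independent neighbors $w_1,\dots,w_k\sim v$.
\item Draw $(\q x1,\dots,\q xk)$ from $\D$. Independently for each $i$, draw a
$\sigma^2$-correlated copy $\q yi$ of $\q xi$.
\item Accept if the $k$ values $h_{i,w_i}(\q yi\circ\pi_{w_i,v})$, for $i\in[k]$,
are all equal.
\end{enumerate}
Since $k$, $R$ and $n$ are constants and $\rho$ and $\sigma^2$ are rational, the
instance can be written down in polynomial time.

\subsubsection{Completeness Analysis}

Let $\varphi$ satisfy at least a $\zeta$ fraction of the edges, and let $s_v$ be
the fraction of edges at $v$ that it satisfies. Set $X_{i,w,x}=x_{\varphi(w)}$, so
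that $h_{i,w}(x)=x_{\varphi(w)}$ for all $x$. If $(v,w_i)$ is satisfied, the $i$th
answer is $\q yi_{\varphi(v)}$. So the verifier accepts whenever all $k$ edges are
satisfied, coordinate $\varphi(v)$ is shared, and no $\q yi$ resamples that
coordinate. Given $v$, these three events are independent. By Jensen's inequality,
\begin{equation}\label{eq:complete}
\Pr[\text{accept}]\ge\E_v[s_v^k]\cdot\rho\cdot(1-1/k)^k\ge\zeta^k\rho/4 .
\end{equation}

\subsubsection{Soundness Analysis}

Suppose that the game has value at most $\gamma$, and fix any assignment. For
$i\in[k]$ and $c\in[R]$, let $f^c_{i,w}$ be the indicator function of
$h_{i,w}(x)=c$. For $v\in V$, let
\[
f^c_{i,v}(x)=\E_{w\sim v}\big[f^c_{i,w}(x\circ\pi_{w,v})\big].
\]
All of these functions have range in $[0,1]$ and mean $1/R$.

We first show that, for each $i$ and $c$,
\begin{equation}\label{eq:decode}
\E_v\Big[\max_t\Inf_t[f^c_{i,v}]\Big]\le k\gamma .
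\end{equation}
Label each $v$ by a coordinate $\varphi(v)$ attaining the maximum. Label each $w$
at random, choosing each $j\in[n]$ with probability at least
$\Inf_j[f^c_{i,w}]/k$; this is possible by~\eqref{eq:total}. The expected fraction
of satisfied edges is at most $\gamma$. Coordinate $t$ of $x$ appears in position
$\pi_{v,w}(t)$ of $x\circ\pi_{w,v}$, so
\begin{align*}
k\gamma&\ge\E_v\E_{w\sim v}\Big[\Inf_{\pi_{v,w}(\varphi(v))}[f^c_{i,w}]\Big]\\
&=\E_v\E_{w\sim v}\Big[\Inf_{\varphi(v)}\big[x\mapsto f^c_{i,w}(x\circ\pi_{w,v})\big]\Big]\\
(\text{Convexity of influences})\quad&\ge\E_v\Big[\Inf_{\varphi(v)}[f^c_{i,v}]\Big],
\end{align*}
which is~\eqref{eq:decode}.

Given $v$ and $\q x1,\dots,\q xk$, the $k$ answers are independent, and the $i$th
equals $c$ with probability $T_{\sigma^2}f^c_{i,v}(\q xi)$. Therefore
\begin{align*}
\Pr[\text{accept}]
&=\sum_{c\in[R]}\E_v\E_{\D}\Big[\prod_{i=1}^kT_{\sigma^2}f^c_{i,v}(\q xi)\Big]\\
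(\text{Lemma~\ref{lem:main}})\quad
&\le\frac{e^2}{R^{k-1}}
+C\sum_{c\in[R]}\sum_{i=1}^k\E_v\Big[\Big(\max_t\Inf_t[f^c_{i,v}]\Big)^\beta\Big]\\
(\text{Jensen's inequality and~\eqref{eq:decode}})\quad
&\le\frac{e^2}{R^{k-1}}+CkR\,(k\gamma)^\beta .
\end{align*}
The constants $C$ and $\beta>0$ depend only on $k$ and $R$. We can thus choose
$\gamma=\gamma(k,R)>0$ so that the last term is at most $1/(2R^{k-1})$. As
$e^2+1/2<8$, Theorem~\ref{thm:red} follows. \qed

\section{Conclusions and Open Questions}\label{sec:concl}

For constant $k$, Theorem~\ref{thm:main} matches the algorithm of~\cite{MNT16} up
to a constant factor. When $k$ grows, the algorithms cited in the introduction
beat $1/R^{k-1}$ by a factor of order $\max\{k,\log R\}$, while our bound leaves
room for $k^2\log R$. In our proof, one factor of $k$ comes from Cauchy--Schwarz
at a shared coordinate, and the other from the $k$ factors of the potential. Can
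a rounding algorithm gain both when $R$ is much larger than $k$?

Like the earlier tests, ours has completeness that tends to zero as $R$ grows.
Minzer and Zheng~\cite{MZ25} obtain completeness close to one by other methods,
with soundness $1/R^{k-1-\varepsilon}$ for any fixed $\varepsilon>0$.

\appendix

\section{Proof of Lemma~\ref{lem:hyper}}\label{app:hyper}

The argument is standard: the uniform smoothness of the $p$-norm handles one
coordinate, and the inequality then tensorizes. Since $\sigma<1$, continuity at
$p=2$ lets us choose $p\in(2,3]$ with
\begin{equation}\label{eq:p}
(p-1)R^{1-2/p}\sigma^2\le1 .
\end{equation}

\emph{One coordinate.} Write $f=a+h$ with $a=\E[f]$, so that
$T_\sigma f=a+\sigma h$. We claim that
\begin{equation}\label{eq:smooth}
\|a+\sigma h\|_p^2\le a^2+(p-1)\sigma^2\|h\|_p^2 .
\end{equation}
This is clear if $a=0$. Otherwise $N(s)=\E[|a+sh|^p]$ is positive and twice
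continuously differentiable. The function $\phi=N^{2/p}$ has $\phi(0)=a^2$, and
$\phi'(0)=0$ because $\E[h]=0$. Since $2/p<1$,
\[
\phi''\le\frac2pN^{2/p-1}N''
=2(p-1)N^{2/p-1}\,\E\big[|a+sh|^{p-2}h^2\big]\le2(p-1)\|h\|_p^2,
\]
where the last step is H\"older's inequality. Integrating twice
gives~\eqref{eq:smooth}.

On a space of $R$ points we have $\|h\|_\infty\le\sqrt R\,\|h\|_2$. Together with
$\|h\|_p^p\le\|h\|_\infty^{p-2}\|h\|_2^2$, this gives
$\|h\|_p^2\le R^{1-2/p}\|h\|_2^2$. By~\eqref{eq:p} and~\eqref{eq:smooth},
$\|T_\sigma f\|_p^2\le a^2+\|h\|_2^2=\|f\|_2^2$.

\emph{Induction.} Write a point of $[R]^n$ as $(y,z)$ with $y\in[R]^{n-1}$ and
$z\in[R]$. Let $F$ be obtained from $f$ by applying $T_\sigma$ in the variable $y$
only. Then
\begin{align*}
(\text{One coordinate})\quad\|T_\sigma f\|_p^2
&\le\Big(\E_y\Big[\big(\E_z[F^2]\big)^{p/2}\Big]\Big)^{2/p}\\
(\text{Triangle inequality in }L^{p/2})\quad
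&\le\E_z\Big[\big(\E_y[|F|^p]\big)^{2/p}\Big]\\
(\text{Induction hypothesis})\quad
&\le\E_z\E_y[f^2]=\|f\|_2^2 .
\end{align*}
This proves the lemma. \qed

\end{document}
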